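\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathrm{Pr}}
\newcommand{\wit}{\mathcal{F}}
\newcommand{\balls}{\mathcal{B}}
\newcommand{\up}{\mathrm{top}}
\newcommand{\down}{\mathrm{bot}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Stability of Multi-Level Monotonic Eroders is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A monotonic cellular automaton with linearly ordered states is a stable eroder if its all-zero trajectory withstands weak random noise.
Toom characterized these automata for two states in every dimension, and G\'acs and T\"orm\"a did so for any number of states in one dimension.
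Both criteria can be checked by an algorithm.
We prove that there is no such criterion in general: in a fixed large dimension, and with a fixed number of states, it is undecidable whether a given monotonic eroder is stable.
\end{abstract}

\section{Introduction}

A cellular automaton, or CA, updates all cells of a lattice in parallel by one local rule.
Suppose that it is started with every cell in state $0$, and that each update goes wrong with a small probability.
A basic question in the theory of reliable storage is whether the errors stay rare forever.

We study this question for \emph{monotonic} automata, whose states are linearly ordered and whose rule preserves the order.
For two states, Toom \cite{To80} proved that the all-$0$ trajectory is stable exactly when the automaton is an \emph{eroder}, meaning that it erases every finite island of nonzero states, and he gave a finite geometric test for this.
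With three or more states, an eroder need not be stable \cite{To76}.
In one dimension, Gal'perin \cite{Ga76} characterized the eroders, and G\'acs and T\"orm\"a \cite{GaTo22} found a decidable characterization of the stable ones.
They left the multi-dimensional case open.
G\'acs later wrote that stability is likely to be decidable for monotonic multi-level automata, even if erosion is not \cite[Section~8]{Ga23}.

We show that stability is undecidable, even for automata that are known to be eroders.
The dimension and the number of states are fixed, but they are very large, and our proof does not settle the problem in the plane.
Without monotonicity, undecidability was proved for erosion by Petri \cite{Pe87} and for stability under uniform noise by Marsan and Sablik \cite{MaSa24}.
A direct simulation of a Turing machine is of little use in the monotonic case, since a solid island of the top state dominates every encoded computation.

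Our starting point is that a multi-level eroder can be slow.
De Menezes and Toom \cite{dMeTo06} found one that needs quadratic time, and G\'acs \cite{Ga23} remarks that exponential time is possible.
Suppose that an island of size $n$ lives for a time exponential in $n$.
Then stability depends on how many errors it takes to create the island: a linear number is too many at a low error rate, while a sublinear number is not.
We build an automaton in which a sublinear number suffices exactly when some product of eight given matrices is zero.

The proof has a probabilistic part and a combinatorial part.
Both describe automata by two-player games, a point of view also used in \cite{HoMaMa19,CaStSw24}.
The first part reduces stability to a counting inequality for a game without noise.
It combines a hierarchy of error clusters, in the tradition of G\'acs and Reif \cite{GaRe88}, with the path construction from Lipschitz percolation \cite{DiDoGrHoSc10}.
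The second part shows that the inequality is undecidable.

\section{Definitions}

We write $|\cdot|$ for the maximum norm of a vector and for the cardinality of a set.
Let $S = \{0, 1, \ldots, s\}$, and order $S^{\Z^d}$ coordinatewise.
A cellular automaton is a map $f : S^{\Z^d} \to S^{\Z^d}$ given by a translation-invariant local rule.
It is \emph{monotonic} if it preserves the order.
All our automata fix the all-$0$ and the all-$s$ configurations.
An \emph{island} is a configuration with finitely many nonzero cells.

The \emph{error set} of a sequence $\eta = (\eta^t)_{t \in \N}$ of configurations is
\[
  E = \{ (v,t) \;|\; t \geq 1,\ \eta^t_v \neq f(\eta^{t-1})_v \}.
\]
An \emph{$\epsilon$-perturbed trajectory} is a random sequence $\eta$ that starts from the all-$0$ configuration and satisfies $\prob[F \subset E] \leq \epsilon^{|F|}$ for every finite set $F$.
In the \emph{independent} one, each cell at each positive time is set to $s$ with probability $\epsilon$, independently of the others, and follows $f$ otherwise.

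\begin{definition}
  A monotonic CA is an \emph{eroder} if every island becomes the all-$0$ configuration in finitely many steps.
  It is \emph{stable} if the supremum of $\prob[\eta^t_0 \neq 0]$, over all $t$ and all $\epsilon$-perturbed trajectories, tends to $0$ with $\epsilon$.
  It is \emph{completely unstable} if for every $\epsilon > 0$, the independent $\epsilon$-perturbed trajectory satisfies $\prob[\eta^t_0 \neq 0] \to 1$ as $t \to \infty$.
\end{definition}

The stable automata are the \emph{stable eroders} of \cite{GaTo22}.

A tuple of square matrices is \emph{mortal} if some product of them, with repetitions allowed, is zero.
The only external result we use is the following strengthening of a theorem of Paterson \cite{Pa70}.

\begin{proposition}[\cite{HaHa01}]
  \label{prop:Mortality}
  It is undecidable whether a given tuple of eight $3 \times 3$ integer matrices is mortal.
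\end{proposition}

\section{Eroders and Games}

Our main result is the following.

\begin{theorem}
  \label{thm:Main}
  There is a number $s$ with the following property for every $d \geq 3 \cdot 10^6$.
  From eight $3 \times 3$ integer matrices one can compute a monotonic eroder on $\{0, \ldots, s\}^{\Z^d}$ that is completely unstable if the matrices are mortal, and stable if they are not.
  In particular, it is undecidable whether a monotonic eroder on $\{0, \ldots, s\}^{\Z^d}$ is stable.
\end{theorem}

We first translate it into a statement about games.

\begin{definition}
  A \emph{game} on $\Z^d$ with $s$ levels assigns to each level $k \in \{1, \ldots, s\}$ a finite nonempty family of \emph{offers}.
  An offer is a finite nonempty subset of $\Z^d \times \{1, \ldots, s\}$.
  Two players, Max and Min, move a token that has a position and a level.
  In one move, Max may first raise the level by any amount, and he then chooses an offer of the level reached.
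  Min chooses an element $(u,k')$ of the offer.
  The vector $u$ is added to the position, and the level becomes $k'$.
\end{definition}

Max \emph{forces} a set of positions if he has a strategy that makes the token visit it, at any level and at any moment, including the initial one.
If he does not, then Min can avoid the set forever, by always moving to a position and level from which Max does not force it.

A game defines a monotonic CA $f$.
We let $f(x)_v$ be the largest level that has an offer $O$ with $x_{v+u} \geq k'$ for all $(u,k') \in O$, and $0$ if there is none.
To compare the two, we give the token a time coordinate that decreases by one in each move, and stop the play at time $0$.

\begin{lemma}
  \label{lem:Game}
  Let $E$ contain the error set of $\eta$ and all points $(v,0)$ with $\eta^0_v \neq 0$.
  If $\eta^t_v \geq k \geq 1$, then Max forces $E$ from $(v,t)$ at level $k$.
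  The converse holds if $\eta$ equals $s$ on $E$.
\end{lemma}

\begin{proof}
  Both claims are clear if $(v,t) \in E$ or $t = 0$.
  Otherwise, by the definition of $f$, the inequality $\eta^t_v \geq k$ holds exactly when Max has a choice after which, whatever Min does, the same inequality holds for the new position, time and level.
  The claims follow by induction on $t$.
\end{proof}

The next definition concerns a game $\Gamma$ played without the time coordinate.
We call the first coordinate of the position $r$.
For finite $T \subset \Z^d$, let $W(T)$ be the set of integers $r_0$ such that Max forces $T$ from $(r_0, 0, \ldots, 0)$ at level $1$.

\begin{definition}
  The game $\Gamma$ is \emph{incompressible} if there is a constant $C$ with $|W(T)| \leq C |T|$ for all finite $T$.
  It is \emph{compressible} if there are $C, \alpha > 0$ with the following property: for infinitely many $n$, there is a set $T$ with $|T| \leq n^{1-\alpha}$ that Max forces within $Cn$ moves from every such starting point with $|r_0| \leq n$.
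\end{definition}

\begin{proposition}
  \label{prop:Transfer}
  From a game $\Gamma$ on $\Z^d$ with $s$ levels one can compute a monotonic eroder on $\{0, \ldots, s+4\}^{\Z^{d+4}}$ that is completely unstable if $\Gamma$ is compressible, and stable if $\Gamma$ is incompressible.
\end{proposition}

\begin{proposition}
  \label{prop:Matrices}
  From eight $3 \times 3$ integer matrices one can compute a game that is compressible if they are mortal, and incompressible if they are not.
  Its dimension and number of levels do not depend on the matrices, and its dimension is less than $2.5 \cdot 10^6$.
\end{proposition}

Adding unused coordinates to a game preserves both properties, so Theorem~\ref{thm:Main} follows from Propositions~\ref{prop:Mortality}, \ref{prop:Transfer} and~\ref{prop:Matrices}.
We prove Proposition~\ref{prop:Transfer} in Section~\ref{sec:Chase}, and Proposition~\ref{prop:Matrices} in the three sections after it.

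\section{Avoiding Errors: Chases}
\label{sec:Chase}

In this section we study a pursuit in which Max steers one coordinate, but pays for his changes of direction by letting Min move another.
With $n$ changes he can steer for a time exponential in $n$.
We show that Min can nevertheless avoid sparse errors.

Fix integers $N \geq 2$ and $\nu \geq 3$.
In a \emph{chase}, the token is at a point $(p,z) \in \Z^N \times \Z$, where $p = (t,x,y) \in \Z \times \Z \times \Z^{N-2}$.
In each step, Max announces a \emph{drift} $\sigma \in \{-1,0,1\}$, an increment of $y$ of norm at most $\nu$, and whether the step is a \emph{switch}.
Min chooses $\xi \in \{-1,0,1\}$.
Then $t$ decreases by one and $2\sigma + \xi$ is added to $x$.
In a switch, Min also adds $1$ or $-1$ to $z$.
In any sequence of consecutive steps without a switch, the drift may change at most twice.

\begin{proposition}
  \label{prop:Chase}
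  There are $\epsilon_0 > 0$ and a family $\wit$ of finite nonempty subsets of $\Z^N \times \Z$ with $\sum_{F \in \wit} \epsilon_0^{|F|} \leq 1$ such that the following holds.
  If a finite set $E$ includes no member of $\wit$, then Min can avoid $E$ forever in the chase from the origin.
\end{proposition}

Let $C_0 = 75 \cdot 3^{N+1}$ and $K = 2400 \cdot 3^{N+1}$, and let $A \geq 8$ be an integer that we fix later.
The function $\rho(p,q) = \log_A(1 + |p-q|)$ is a metric on $\Z^N$, and it satisfies
\begin{equation}
  \label{eq:Ultra}
  \rho(p,q) \leq \max(\rho(p,p'), \rho(p',q)) + 1.
\end{equation}
We give $\Z^N \times \Z$ the distance $\rho(p,p') + |z - z'|$.

For $\mu \in \{1, 2, 4, 8, \ldots\}$, a \emph{cell of order $\mu$} is a translate of $[0,A^\mu)^N \times [0,\mu)$ by a point of $A^\mu \Z^N \times \mu \Z$.
That point is the \emph{corner} $(p_U, z_U)$ of the cell $U$.
Any two cells are nested or disjoint.
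A \emph{string} is a finite nonempty sequence of pairwise disjoint cells.
Its \emph{mass} is the sum of their orders, and its \emph{length} is the sum of the distances between consecutive corners.
Its \emph{length from a point} also includes the distance from that point to the first corner.

We define \emph{witnesses} recursively.
A witness of a cell of order $1$ is a one-point subset of it.
A witness of a string is a union of witnesses of its cells, one for each.
A witness of a cell of order $\mu > 1$ is a witness of a string of its proper subcells that has mass $M \geq 2\mu$ and length at most $C_0 M$.
Let $\wit$ consist of the witnesses of all strings whose length from the origin is at most $C_0$ times their mass.

\begin{lemma}
  There is $\epsilon_0 > 0$ with $\sum_{F \in \wit} \epsilon_0^{|F|} \leq 1$.
\end{lemma}

\begin{proof}
  For some $C \geq 1$, there are at most $C^M$ strings of mass $M$ whose length from a given point is at most $(C_0+1)M$.
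  Indeed, there are exponentially many choices for the orders and for the rounded-up distances, and at most $(2A^j)^N (2j+1)$ points lie within distance $j$ of a given one.

  Put $\kappa = 1/(2C^2)$ and $\epsilon_0 = \kappa / A^N$.
  We claim that the sum of $\epsilon_0^{|F|}$ over the witnesses of a cell of order $\mu$ is at most $\kappa^\mu$.
  This holds for $\mu = 1$.
  Every point of the cell is within distance $2\mu$ of its corner, so for $\mu > 1$, induction bounds the sum by
  \[
    \sum_{M \geq 2\mu} (C\kappa)^M \leq 2 (C\kappa)^{2\mu} \leq \kappa^\mu.
  \]
  The sum over $\wit$ is therefore at most $\sum_{M \geq 1} (C\kappa)^M \leq 1$.
\end{proof}

Fix a finite set $E$ that includes no member of $\wit$.
A \emph{block} is a cell that is maximal among those with a witness included in $E$.
A witness of a cell of order $\mu$ has at least $\mu$ elements.
Thus there are finitely many blocks, they are disjoint, and they cover $E$.
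For a block $U$ of order $\mu$, put
\[
  \up(U) = z_U + 7\mu/2, \qquad \down(U) = z_U - 7\mu/2.
\]
A \emph{path} is a nonempty sequence of blocks $U_1, \ldots, U_k$, with orders $\mu_i$ and corners $(p_i,z_i)$, such that $\down(U_{i+1}) + \rho(p_i,p_{i+1}) \leq \up(U_i)$.
Equivalently,
\begin{equation}
  \label{eq:Path}
  \up(U_{i+1}) \leq \up(U_i) + 7\mu_{i+1} - \rho(p_i,p_{i+1}).
\end{equation}
The path \emph{covers $[a,b]$ at $p$} if $\down(U_1) + \rho(p,p_1) \leq a$ and $\up(U_k) - \rho(p,p_k) \geq b$.
By erasing loops, we may always assume that its blocks are distinct.
If $[a,b]$ and $[b,c]$ are covered at $p$, then so is $[a,c]$, since the two paths can be concatenated by the triangle inequality.

Call $(p,z)$ \emph{unsafe} if $[z-1,z+1]$ is covered at $p$, and \emph{safe} otherwise.
Let $D_z$ be the finite set of points $p$ at which $[z-2,z+2]$ is covered.
If $(p,z) \in E$, then the block containing it shows that $p \in D_z$.
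Concatenation gives
\begin{equation}
  \label{eq:Escape}
  p \notin D_z \quad \Longrightarrow \quad (p,z-1) \text{ or } (p,z+1) \text{ is safe.}
\end{equation}

\begin{lemma}
  The origin is safe.
\end{lemma}

\begin{proof}
  Suppose that a path of mass $M$ covers $[-1,1]$ at $0$.
  Adding its defining inequalities gives $\rho(0,p_1) + \sum_i \rho(p_i,p_{i+1}) \leq 7M$.
  The increases in the sequence $0, \up(U_1), \ldots, \up(U_k), 0$ add up to at most $7M$, so its total variation is at most $14M$.
  That of $0, z_1, \ldots, z_k$ is then at most $21M$.
  The path is thus a string of length at most $28M$ from the origin, and $E$ includes a member of $\wit$, a contradiction.
\end{proof}

Next we show that $D_z$ is sparse and lies deep inside the unsafe region.
Balls are taken in the maximum norm.
For a family $\balls$ of balls, $\lambda\balls$ is obtained by multiplying each radius by $\lambda$.

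\begin{lemma}
  \label{lem:Balls}
  Each $D_z$ is covered by a finite family $\balls$ of balls, with radii of the form $4A^\gamma$ for $\gamma \in \frac12\N$, such that
  \begin{itemize}
  \item[a)] $(q,z)$ is unsafe whenever $q$ lies in a ball of $(A/8)\balls$, and
  \item[b)] every ball of radius $A^{2\gamma+1}$ contains the centers of at most $K$ balls of $\balls$ of radius $4A^\gamma$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For each $p \in D_z$, choose a path that covers $[z-2,z+2]$ at $p$ and maximizes $\up(U_k) - \down(U_1)$.
  The \emph{scale} of $p$ is
  \[
    \gamma = \min(\up(U_k) - z,\ z - \down(U_1)) - 2.
  \]
  The same path covers $[z-1,z+1]$ at every $q$ with $|q-p| \leq A^{\gamma+1}/2$.
  For each $\gamma$, take a maximal set of points of scale $\gamma$ whose differences have norm greater than $4A^\gamma$, and put the balls of radius $4A^\gamma$ around them into $\balls$.
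  These balls cover $D_z$ and satisfy (a).

  For (b), put $J = \gamma + 1$, and consider a center $p$ of scale $\gamma$ for which $\up(U_k) = z + 2 + \gamma$.
  We show that its path has a heavy final segment near $p$.
  Let
  \[
    T_i = \sum_{i \leq l < k} \rho(p_l,p_{l+1}), \qquad H_i = 7 \sum_{l > i} \mu_l.
  \]
  If $U_1, \ldots, U_i$ already covers $[z-2,z+2]$ at $p$, then $\up(U_i) \leq \up(U_k)$ by maximality.
  Otherwise $\up(U_i) < z + 2 + \rho(p,p_i)$.
  Since $\rho(p,p_k) \leq \gamma$, in both cases~\eqref{eq:Ultra} gives
  \begin{equation}
    \label{eq:TopBound}
    \up(U_i) \leq z + 3 + \max(\gamma, T_i).
  \end{equation}
  By~\eqref{eq:Path} we have $\up(U_k) \leq \up(U_i) + H_i - T_i$, and hence $\min(\gamma,T_i) \leq H_i + 1$.

  Let $i$ be the least index with $H_i + 1 < \gamma$, or $i = k$ if there is none, and call $U_i, \ldots, U_k$ the \emph{tail} of $p$.
  Then $T_i, H_i \leq \gamma$.
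  Thus every block $U$ of the tail satisfies $|p_U - p| \leq 2A^\gamma$, and its top lies in $[z+2, z+2+J]$ by~\eqref{eq:Path} and~\eqref{eq:TopBound}.
  Seven times the mass of the tail is at least $\gamma - 1$.
  For $i > 1$ this follows from the choice of $i$, and for $i = 1$ from $\up(U_k) - \down(U_1) \geq 2\gamma$.
  The mass is also at least $1$, so it is at least $J/9$.

  Suppose that (b) fails.
  Reflecting $z$ and reversing paths exchanges the roles of tops and bottoms, so we may assume that more than $K/2$ of the offending centers are of the kind just considered.
  Their tails are disjoint, because the centers are more than $4A^\gamma$ apart.
  At most one block in these tails has order $8J$ or more.
  Indeed, the top of a block of order $\mu$ is an odd multiple of $\mu/2$.
  Two such blocks would therefore have the same top and the same order, so the points $p_U$ would be at least $A^{8J}$ apart, whereas they lie in a ball of radius $A^{2J}$.

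  Discard the tail containing such a block, if any, and concatenate the remaining $n \geq K/2$ tails into a string of mass $M \geq nJ/9$.
  Within a tail, the $\rho$-distances add up to at most $J$, and by~\eqref{eq:Path} the variation of the tops is at most $J$ plus $14$ times the mass.
  Between tails, the $\rho$-distance is at most $3J$ and the tops differ by at most $J$.
  Replacing tops by corners adds at most $7M$.
  The length of the string is thus at most $21M + 6nJ \leq 75M$.

  Let $\mu$ be the power of two in $[32J, 64J)$.
  All blocks of the string have order less than $8J$ and satisfy $|z_U - z| \leq 31J$, so they lie in at most $3^{N+1}$ cells of order $\mu$.
  One of these cells contains a subsequence of mass $M' \geq M/3^{N+1} \geq 2\mu$, whose length is at most $75M \leq C_0 M'$.
  That cell has a witness in $E$, contradicting the maximality of the blocks.
\end{proof}

\begin{lemma}
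  \label{lem:Dodge}
  There is $c \geq 1$, depending only on $N$ and $\nu$, with the following property.
  Let $\balls$ be as in Lemma~\ref{lem:Balls} and let $1 \leq \lambda \leq A/c$.
  If $p$ starts outside the balls of $c\lambda\balls$, then Min can keep it outside those of $\lambda\balls$ for as long as the drift is constant.
\end{lemma}

\begin{proof}
  Let $p_0$ be the starting point and $\sigma$ the drift, and write $x' = x + 2\sigma t$ and $\bar p = (t,y)$.
  In one step, $x'$ changes by $\xi$ and $\bar p$ by at most $\nu$.
  A \emph{descent} leads from a lattice point $p$ to any lattice point $q$ with $x'(q) \leq x'(p) - |\bar p - \bar q|/\nu$.
  A \emph{jump} leads between two lattice points of one ball of $2\lambda\balls$.
  Let $\phi(\bar q)$ be the largest value of $x'$ at a point over $\bar q$ that can be reached from $p_0$ by descents and jumps.
  It is finite.
  The descents show that $\phi$ changes by at most $1$ when its argument changes by at most $\nu$, and the jumps show that its graph avoids $\lambda\balls$.
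  If $p_0$ is on the graph, Min can stay on it.

  Otherwise, some sequence of descents and at least one jump leads from $p_0$ back to $p_0$.
  By merging jumps, we may assume that it uses distinct balls, whose radii in $\balls$ are $4A^{\gamma_i}$.
  The descents lower $x'$ by as much as the jumps raise it, and the norm of a descent is at most a constant times its decrease of $x'$.
  Hence there is a closed polygon through $p_0$ and the centers of these balls, of length $\Lambda \leq C\lambda \sum_i A^{\gamma_i}$ in the maximum norm, where $C \geq 1$ depends only on $\nu$.
  By (b), each value $\gamma$ occurs at most $K(1 + \Lambda A^{-2\gamma-1})$ times.
  If $\gamma^*$ is the largest value, we obtain
  \[
    \Lambda \leq 2CK\lambda (A^{\gamma^*} + \Lambda/A).
  \]
  With $c = 4CK$ this gives $\Lambda \leq c\lambda A^{\gamma^*}$, so $p_0$ lies in a ball of $c\lambda\balls$.
\end{proof}

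\begin{proof}[Proof of Proposition~\ref{prop:Chase}]
  Fix $A \geq 8c^3\nu$.
  Min makes sure that the token is safe after each switch, as it is initially.
  A safe point is not in $E$, and it is outside $c^3\nu\balls$, where $\balls$ covers the current set $D_z$.
  Using Lemma~\ref{lem:Dodge} at most three times, she stays outside $\nu\balls$, and hence outside $E$, until the next switch.
  The switch moves $p$ by at most $\nu$, so afterwards $p \notin D_z$, and she applies~\eqref{eq:Escape}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Transfer}]
  We extend $\Gamma$ by four coordinates $x_1, \chi, x_2, z_2$, by two \emph{lower} levels below all its levels, and by two \emph{upper} levels above them.
  In each pair, the first level has sign $\sigma = -1$ and the second has sign $\sigma = 1$.
  In every move, Min additionally chooses $\xi \in \{-1,0,1\}$.
  \begin{itemize}
  \item
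    A lower level has an offer that adds $2\sigma + \xi$ to $x_1$ and keeps the level.
    The second lower level also has a switch, which adds $-2 + \xi$ to $x_1$, lets Min add $1$ or $-1$ to $r$, and leads to the first lower level.
    All these moves add $1$ to $\chi$.
  \item
    The levels of $\Gamma$ keep their offers, and $\xi$ is added to $x_2$.
  \item
    The upper levels behave like the lower ones, with $(x_2,z_2)$ in place of $(x_1,r)$, except that $\chi$ does not change.
  \end{itemize}
  Let $f$ be the automaton of the extended game.
  The play on the lower levels is a chase with $(x,z) = (x_1,r)$.
  The rest of the play is a chase with $(x,z) = (x_2,z_2)$, if Min makes her choice in $\Gamma$ first and treats it as part of Max's announcement.
  Let $\wit_1$ and $\wit_2$ be the families given by Proposition~\ref{prop:Chase} for these chases, with the same $\nu$ and $\epsilon_0$.
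  For a finite space-time set $E$, let $Y(E) \supset E$ be the set of points from which Max forces $E$ at the first level of $\Gamma$.
  Then:
  \begin{itemize}
  \item[(i)] if $w \in Y(E)$, then $w + F \subset E$ for some $F \in \wit_2$;
  \item[(ii)] if Max forces $E$ from $w$ at level $1$, then in the first chase he forces $Y(E)$.
  \end{itemize}

  \emph{Erosion.}
  Each family has finitely many members of each size, so $Y(E)$ is finite by (i).
  By (ii) and the same argument, Max forces $E$ from only finitely many space-time points.
  Taking for $E$ the support of an island at time $0$, we see from Lemma~\ref{lem:Game} that $f$ is an eroder.

  \emph{Stability.}
  Let $\Gamma$ be incompressible with constant $C$.
  Consider an $\epsilon$-perturbed trajectory with $\epsilon \leq \epsilon_0$ and a point $w_0 = (0,t)$.
  Let $E$ be the set of errors in the finite cone $\{(v,t') \;|\; 0 \leq t' \leq t,\ |v| \leq \nu(t-t')\}$.
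  Let $H$ be the set of points that can be reached from $w_0$ by moves on the lower levels.
  A point of $H$ is determined by its coordinates $(x_1,\chi,r)$.

  Suppose that $P \subset H \cap Y(E)$.
  Take a maximal disjoint family of sets $w + F \subset E$ with $w \in P$ and $F \in \wit_2$, and let $T$ be its union.
  For $w \in P$, no set $w + F$ with $F \in \wit_2$ lies in $E \setminus T$.
  Starting from $w$, Min can therefore avoid $E \setminus T$ by her choices for $x_2$ and $z_2$ alone, however she plays in $\Gamma$.
  Let $T_w \subset \Z^d$ be the projection of the points of $T$ that have the same $(x_1,\chi)$ as $w$.
  These two coordinates no longer change, so $r(w) \in W(T_w)$, since otherwise she could avoid $T$ as well.
  Summing over the values of $(x_1,\chi)$ gives $|P| \leq C|T|$.
  For each fixed $P \subset H$, a union bound over disjoint families now yields
  \[
    \prob[P \subset Y(E)] \leq (\epsilon/\epsilon_0)^{|P|/C} \prod_{w \in P} \prod_{F \in \wit_2} (1 + \epsilon_0^{|F|}) \leq \epsilon_1^{|P|},
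  \]
  where $\epsilon_1 = 3(\epsilon/\epsilon_0)^{1/C}$.
  If $\eta^t_0 \neq 0$, then $H \cap Y(E)$ includes $w_0 + F$ for some $F \in \wit_1$, by Lemma~\ref{lem:Game}, (ii) and Proposition~\ref{prop:Chase}.
  For small $\epsilon$, this has probability at most $\sum_{F \in \wit_1} \epsilon_1^{|F|} \leq \epsilon_1/\epsilon_0$, so $f$ is stable.

  \emph{Instability.}
  On either pair of new levels, Max can \emph{steer} as follows.
  If he plays for $\ell$ moves with the sign that initially points toward $0$, then $|x|$ becomes at most $\max(|x| - \ell, 3\ell)$.
  Three such periods for each of $\ell = 2^j, \ldots, 2, 1$ lead from $|x| \leq 6 \cdot 2^j$ to $|x| \leq 3$.
  They take a number of moves that depends only on $j$, and contain at most $3(j+1)$ switches.

  Let $\Gamma$ be compressible, let $C$, $n$ and $T$ be as in the definition with $C$ an integer and $n$ large, and put $j = \lfloor n/3 \rfloor - 1$.
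  For each $1 \leq i \leq 2^j$, Max has the following strategy from $(0,t)$, if $t$ is large.
  He makes $i$ moves on level $1$ and then steers $x_1$, after which $|r| \leq n$.
  He forces $T$ in $\Gamma$, and waits on the first upper level until $Cn$ moves have passed since he entered $\Gamma$.
  Finally he steers $x_2$ from $|x_2| \leq 3Cn$, with $O(\log n)$ switches.
  The play ends in a space-time set $F_i$ of size $O(|T| \log n) = o(n)$.
  The sets $F_i$ are disjoint, because their values of $\chi$ differ.
  By Lemma~\ref{lem:Game}, the independent trajectory satisfies
  \[
    \prob[\eta^t_0 = 0] \leq (1 - \epsilon^{o(n)})^{2^j}
  \]
  for all large $t$, and the right-hand side tends to $0$ as $n \to \infty$.
\end{proof}

\section{A Game for Matrix Products}

Fix $3 \times 3$ integer matrices $M_1, \ldots, M_8$, and put $B = 2 \cdot 10^5$ and $q = B + 3$.
We now construct the game of Proposition~\ref{prop:Matrices}.

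The idea is the following.
To move $r$ by $n$, Max must let Min spread the token over $q$ boxes whose side lengths have product about $n$.
He can erase the boxes, but this lets Min spread it again in other coordinates.
For three boxes, of side $m$, the exchange is even, and for the other $B$, of side $G$, he gains a factor $G$.
However, Min also chooses a vector $X$ of size $m$, which Max must remove by multiplying it by the matrices.
Since he may raise the level at will, the levels cannot make him do this correctly.
Instead, Min may call an audit at any time during the computation.
His gain lets him falsify $O(\log G)$ bits per multiplication without failing an audit.
A ratchet limits him to $O(\log m / (B \log G))$ multiplications, too few to remove $X$ by cheating.

\paragraph{The graph.}
The computation follows a directed graph with $15$ vertices and the $22$ edges
\[
  {*} \to 0 \to 1 \to 2 \to 3 \to 4 \to 5, \qquad 5 \to g_i \to 0 \quad (1 \leq i \leq 8).
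\]
We put $M_e = M_i$ if $e$ is $g_i \to 0$, and let $M_e$ be the identity $I$ otherwise.
Distinct edges share at most one vertex.

\paragraph{Registers.}
We group the coordinates into registers.
The \emph{working registers} are
\begin{itemize}
\item four \emph{boxes} $X_0, X_1, X_2, X_3 \in \Z^{10}$ and two \emph{selectors} $d_1, d_2 \in \Z^2$,
\item integers $w, a, b, R$, and a \emph{timer} $h_e \in \Z$ for each edge $e$,
\item a \emph{bank} $(u_v, c_v, Y_v) \in \Z^{10} \times \Z \times (\Z^{3 \times 3})^{10}$ for each vertex $v$.
\end{itemize}
The other registers are $r$, \emph{counters} $n_1, \ldots, n_q \in \Z$, boxes $X_4, \ldots, X_q \in \Z^{10}$, and the clocks and debris of the erasers defined below.
Matrices act on each of the ten components of $Y_v$ from the left, and for $y \in \Z^{10}$ we write $yI = (y_1 I, \ldots, y_{10} I)$.
To \emph{nudge} a register is to add to it a vector with entries in $\{-1,0,1\}$.

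\paragraph{Tests.}
There are $25$ tests, each of which \emph{checks} a list of linear forms in the working registers.
\begin{itemize}
\item
  Family $1$ consists of one \emph{guard} for each edge $e$.
  It checks $h_e$ and all coordinates of the banks at the vertices not on $e$.
  If $e$ leaves the vertex $5$, it also checks $a + b - R$.
\item
  Family $2$ consists of the \emph{bypass}, which checks the coordinates of $u_3$, and the \emph{ratchet}, which checks $a$ and $b$.
\item
  The \emph{final test} checks all coordinates of all $Y_v$.
\end{itemize}
A test \emph{pins} the forms that it checks.
A test of family $i$ also pins the coordinates of $X_0$ and $d_i$, and the ratchet also pins $w$.

\paragraph{Erasers.}
An \emph{eraser} consists of a lattice with a fixed basis, a \emph{clock} in $\Z$, and a \emph{debris} register in $\Z^p$.
In one of its moves, the clock increases by one, Max adds to the position either zero, a basis vector or its negative, and Min adds a vector of $\{0,1\}^p$ to the debris.
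Each test has an eraser, whose lattice consists of the integer vectors in the working registers on which its pinned forms vanish.
Here $p = 2$ for the ratchet and $p = 3$ for the other tests.
There is also a \emph{bonus eraser}, with $p = B - 1$, whose basis consists of the unit vectors of $X_4, \ldots, X_q$.

\paragraph{Levels.}
We list the levels in increasing order.
A move keeps the level of its offer unless stated otherwise.
\begin{enumerate}
\item
  The \emph{splitter} has one level for each assignment of signs to the coordinates of the boxes.
  These levels are ordered lexicographically, with the signs of $X_q$ most significant and those of $X_0$ least significant.
  The \emph{rank} of $X_i$ is $\max(i,1)$.
  In a move, Max chooses a rank $l \in \{1, \ldots, q\}$, chooses new signs for the boxes of rank less than $l$, and nudges $r$.
  The counters $n_1, \ldots, n_l$ increase by one.
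  Min may then \emph{push} any set of coordinates of the boxes of rank at most $l$, by adding to each its sign.
  If this adds $y$ to $X_0$, then $y$ is also added to $u_*$, and $yI$ to $Y_*$.
  If $l \geq 4$, she may add $1$ to $w$.
  The next level is the new assignment of signs.
\item
  The bonus eraser has one level.
\item
  On the \emph{choice level}, Max proposes a nudge of $d_1$ and a nudge of $d_2$, and Min chooses which of the two is made.
\item
  The erasers of the $24$ tests of the two families have one level each.
\item
  On the \emph{entry level}, Max nudges $X_0$, and Min nudges $d_1$ and $d_2$.
\item
  On the \emph{loop level}, Max proposes a move on an edge $e = (v \to v')$.
  He chooses $y$ and $y'$ with entries in $\{-1,0,1\}$, to be subtracted from $u_v$ and $Y_v$, while $y$ is added to $u_{v'}$ and $M_e y'$ to $Y_{v'}$.
  He nudges $c_v$.
  He also nudges $a$ if $e = (1 \to 2)$, and $b$ if $e = (4 \to 5)$.
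  All timers except $h_e$ increase by one.

  Min may \emph{accept} the move.
  She then nudges $c_{v'}$, $d_1$ and $d_2$, and also $R$ if $e = (0 \to 1)$.
  Or she may call an \emph{audit}, in which case no register changes and the token drops to the choice level.
\item
  The eraser of the final test has one level.
\end{enumerate}
The game has dimension $12B + 1688$ and $2^{10(q+1)} + 29$ levels, and it is computable from the matrices.
Once the token has left the splitter it never returns, and its level can decrease only in an audit.

\section{Mortality is Sufficient}

In this section we suppose that $M_{i_k} \cdots M_{i_1} = 0$, and show that the game is compressible.
Max simply carries out this product, and keeps the ratchet cheap by using a different block of digits in each round.
Let $G$ be a large integer, and put
\[
  g = G^B, \qquad m = g^k, \qquad n = m^3 g.
\]
Implied constants may depend on the matrices and on $k$, but not on $G$.
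Let $|r_0| \leq n$.

Put $m_0 = m_1 = m_2 = m_3 = m$, and $m_i = G$ for $i \geq 4$.
Max makes exactly $n$ moves in the splitter and brings $r$ to $0$.
Move number $t = 0, \ldots, n-1$ has the largest rank $l \leq q$ for which $m_1 \cdots m_{l-1}$ divides $t$.
Whenever he may choose the sign of a coordinate, he points it toward $0$.
Min can push $X_i$ at most $m_i$ times before its signs are chosen again or the splitter ends.
Hence $|X_i| \leq m_i$ for all $i$, and also $0 \leq w \leq g$.
Max then clears $X_4, \ldots, X_q$ in exactly $10BG$ moves of the bonus eraser, which leaves $O(G^{B-1})$ possibilities for its debris.
He clears $X_0$ in $m$ moves on the entry level.

In the loop, he follows the edge ${*} \to 0$ and then makes $k$ rounds from $0$ to $0$, the $t$'th of them through $g_{i_t}$.
On each edge he spends a number $O(m)$ of moves that is fixed in advance, and large enough for him to empty the bank at its tail.
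In round $t$, he also sets $a = g^t \lfloor R/g^t \rfloor$ on the edge $1 \to 2$, and $b = R - a$ on the edge $4 \to 5$.
All working registers remain $O(m)$, and the following hold throughout.
\begin{itemize}
\item
  For the current edge $e$, the timer $h_e$ has one of $O(1)$ values, and all other forms checked by its guard vanish.
\item
  We have $u_3 = 0$ except on the edges $2 \to 3$ and $3 \to 4$.
  On these edges in round $t$, the number $a$ is a multiple of $g^t$ and $0 \leq b < g^{t-1}$, so $(a,b)$ has one of $O(m/g)$ values.
\end{itemize}
If there is no audit, then all $Y_v$ vanish at the end, and Max chooses the final test.
If there is an audit, he stays on the choice level and proposes to move both selectors toward $0$.
After $O(m)$ moves some $d_i$ is $0$.
He then chooses the test of family $i$ indicated above: the current guard, the bypass or the ratchet.

The pinned forms of the chosen test have $O(1)$ possible joint values, unless it is the ratchet.
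In that case $(w,a,b)$ has $O(g \cdot m/g) = O(m)$ values.
For each test and each such value, fix one content of the working registers with which it occurs.
Any other differs from it by a lattice vector of norm $O(m)$, so Max can reach the fixed one in a predetermined number $O(m)$ of moves of the eraser.
This leaves $O(m^2)$ possibilities for the debris of the ratchet, and $O(m^3)$ for that of any other test.

After $O(n)$ moves, the token is thus in a set $T$, independent of $r_0$, with
\[
  |T| = O(m^3 G^{B-1}) = O(n/G).
\]
Since $n = G^{B(3k+1)}$, the game is compressible.

\section{Mortality is Necessary}

In this section we suppose that no product of the matrices is zero, and show that the game is incompressible.
Fix a finite set $T$, whose elements we call \emph{targets}.
We first let Min move along randomly chosen rays.
For all but $O(|T|)$ starting points, this leaves very few targets within Max's reach.
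We then show that she can avoid these by auditing.

The letter $C$ and all implied constants depend only on the matrices.
We choose $\delta > 0$ sufficiently small in terms of them.

A \emph{profile} is a vector of counter values $n_1 \geq \cdots \geq n_q \geq 0$.
With $n_{q+1} = 0$, it determines the numbers
\[
  m_i = \frac{n_i + 1}{n_{i+1} + 1} \quad (1 \leq i \leq q), \qquad m = m_0 = m_1, \qquad G = (n_4 + 1)^{1/B}.
\]
Thus $m_1 \cdots m_q = n_1 + 1$ and $m_4 \cdots m_q = G^B$.

Group the coordinates of $y \in \Z^{10}$ into five pairs, and let $\Phi(y) \in \N^5$ list the larger absolute value in each pair.
For a small constant $c_0 > 0$, say that $\theta \in [\frac12,1]^5$ is \emph{$(\mu,\ell)$-close} to $y$ if $|\lambda\theta - \Phi(y)| \leq \ell + 2$ for some real $\lambda \geq c_0\mu$.

\begin{lemma}
  \label{lem:Ray}
  For each box $X_i$ and each $\theta$, Min has a strategy for pushing $X_i$ such that, at every moment in the splitter, $|X_i - y| \leq \ell$ implies that $\theta$ is $(m_i,\ell)$-close to $y$.
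  For $\ell \geq 1$, a uniformly random $\theta$ is $(\mu,\ell)$-close to a given $y$ with probability at most $C(\ell/\mu)^4$.
\end{lemma}

\begin{proof}
  Min keeps $\Phi(X_i) = \lfloor \lambda\theta \rfloor$ for a nondecreasing integer $\lambda$, initially $0$.
  Call a pair \emph{ready} if one of its coordinates equals its sign times the larger absolute value in the pair.
  When she may push and all pairs are ready, she increases $\lambda$ by one and pushes such coordinates as needed.
  Otherwise, in each pair that is not ready, she leaves a coordinate of largest absolute value alone and pushes the other.
  This does not change $\Phi$.
  While the signs are constant, all pairs become ready within $2\lambda$ opportunities, and then stay ready.
  So $j$ consecutive opportunities with constant signs result in $\lambda \geq j/2$.

  Let $l$ be the rank of $X_i$.
  Between moves of rank greater than $l$, the signs of $X_q, \ldots, X_i$ can only increase lexicographically, so they change at most $C$ times.
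  The $n_l$ opportunities thus fall into at most $C(n_{l+1} + 1)$ stretches with constant signs.
  Hence $\lambda + 1 \geq c_0 m_i$ for a suitable $c_0$, which proves the first claim.

  For the second, we may assume that $\ell/\mu$ is small.
  Closeness then determines each of the four ratios $\theta_j/\theta_1$, for $j \geq 2$, up to an error $O(\ell/\mu)$.
\end{proof}

Min plays the boxes $X_1, \ldots, X_q$ as in Lemma~\ref{lem:Ray}, with directions $\theta_1, \ldots, \theta_q$.
She keeps $w = \lfloor n_4 \theta_w \rfloor$.
For each eraser, she keeps the debris equal to $\lfloor \ell\theta \rfloor$, where $\ell$ is its clock and $\theta$ is a direction of its own.
For now, all coordinates of these directions are independent and uniform in $[\frac12,1]$.

We discard the targets that have a negative clock or whose counters are not a profile.
For a target $\tau$, its \emph{main test} is a test whose eraser has the largest clock at $\tau$, with ties broken in a fixed way.
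Let $L$ be that clock plus one, let $L'$ be the largest clock of another test plus one, and let $L_0$ be the bonus clock plus one.
There is an integer constant $C_1$ with the following properties for any play that reaches $\tau$.
The erasers change each working coordinate by at most $C_1 L$ in total, and each form pinned by the main test by at most
\[
  \Delta_\tau = C_1 L'.
\]
Using the profile of $\tau$, we call $\tau$ \emph{live} for the starting point $r_0$ if
\begin{itemize}
\item $|r(\tau) - r_0| \leq n_1$, and all debris of $\tau$ agrees with Min's rule;
\item $\theta_i$ is $(m_i, C_1 L)$-close to $X_i(\tau)$ for $1 \leq i \leq 3$, and $(m_i, L_0)$-close to it for $i \geq 4$;
\item $|w(\tau) - \lfloor n_4\theta_w \rfloor|$ is at most $C_1 L$, and at most $\Delta_\tau$ if the main test is the ratchet.
\end{itemize}
Only live targets can be visited.
Call a target \emph{ordinary} if its main test is not the ratchet.

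\begin{lemma}
  \label{lem:Budget}
  For all but at most $C|T|/\delta$ integers $r_0$, the directions can be chosen so that
  \begin{equation}
    \label{eq:Budget}
    \sum_{\tau \text{ live}} \frac{\Delta_\tau^2 G^{B-1}}{m} + \sum_{\tau \text{ live, ordinary}} \frac{\Delta_\tau^2}{G} \leq \delta,
  \end{equation}
  where $m$ and $G$ are computed from the profile of $\tau$.
\end{lemma}

\begin{proof}
  A debris register in $\Z^p$ with clock $\ell$ has a prescribed value with probability at most $C(\ell+1)^{-p}$.
  There are at most $2 m_1 \cdots m_q$ values $r_0$ with $|r(\tau) - r_0| \leq n_1$.
  By Lemma~\ref{lem:Ray} and independence, the expected number of $r_0$ for which $\tau$ is live is at most
  \[
    C \cdot \frac{\prod_{i=4}^q \min(m_i,L_0)}{L_0^{B-1}} \cdot \frac{\prod_{i=1}^3 \min(m_i,L)}{L^p} \cdot \frac{\min(1, L_w/G^B)}{(L')^{p'}}.
  \]
  Here $(p,p',L_w)$ is $(3,2,L)$ if $\tau$ is ordinary, and $(2,3,L')$ otherwise.
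  The first fraction is at most $\min_{i \geq 4} m_i \leq G$.
  If $\tau$ is ordinary, the second is at most $\min(1,m/L)$, so the whole expression is at most $CG\min(1, m/G^B)/(L')^2$.
  Otherwise the second fraction is at most $m$, and the whole is at most $CmG^{1-B}/(L')^2$.

  It follows that the expectations of the left-hand side of~\eqref{eq:Budget}, summed over all $r_0$, add up to at most $C|T|$.
  At most $C|T|/\delta$ of them exceed $\delta$.
\end{proof}

Fix $r_0$ and directions that satisfy~\eqref{eq:Budget}, and discard all targets that are not live.
It remains to show that Min can avoid the rest.

Call a profile \emph{active} if some target has it, and \emph{critical} if some target whose main test is the final test has it.
By~\eqref{eq:Budget},
\begin{equation}
  \label{eq:Profiles}
  \sum_{\text{active}} G^{B-1}/m \leq \delta, \qquad \sum_{\text{critical}} 1/G \leq \delta.
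\end{equation}
For a fixed profile, the sum of $\Delta_\tau^2$ is at most $\delta m G^{1-B}$ over all its targets, and at most $\delta G$ over the ordinary ones.
A position with this profile \emph{passes} a test if there is a target $\tau$, with this profile and this main test, such that every checked form is within $\Delta_\tau$ of its value at $\tau$.

For each critical profile we define several more objects.
Note that here $G \geq 1/\delta$ and $m \geq G^{B-1}$.
Let $Z_0$ be the set of integers within $\Delta_\tau$ of the value at $\tau$ of a form checked by the main test of $\tau$, for some ordinary target $\tau$ with this profile.
Let $C_2 \geq 1$ bound the change of any coordinate in one loop move, and let $Z$ consist of $0$ and the integers within $C_2 G$ of $Z_0$.
Let $\Sigma$ be the set of sums of $15$ elements of $Z$, and let $\Pi$ be the set of pairs $(a,b)$ that pass the ratchet.
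For small $\delta$,
\[
  |Z_0| \leq G/22, \qquad |Z| \leq G^2, \qquad |\Sigma| \leq G^{30}, \qquad |\Pi| \leq mG^{1-B}.
\]
Put
\[
  Q = \lfloor m/G^{100} \rfloor, \qquad k = \lfloor 2\log_G m / B \rfloor + 1.
\]
Then $Q \geq m^{3/4}$, $G^3 \leq \sqrt m$ and $k \leq 4\log_G m / B$.

Choose $\beta_1, \ldots, \beta_k \in \Z/Q\Z$ for which there are no pairs $(a_t,b_t) \in \Pi$, for $1 \leq t \leq k+1$, with
\begin{equation}
  \label{eq:Ratchet}
  a_t + b_{t+1} - \beta_t \in Z_0 + [-4G^3, 4G^3] \pmod Q \qquad (1 \leq t \leq k).
\end{equation}
This is possible, because the number of sequences $\beta$ that admit such pairs is at most
\[
  |\Pi|^{k+1} G^{5k} \leq m\, G^{(107-B)k}\, Q^k < Q^k.
\]

\paragraph{Min's strategy.}
We now describe how Min plays after the splitter.
The profile is fixed from then on, and we may assume that it is active.
Let $X$ be the value of $X_0$ at the end of the splitter.
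At that moment $u_* = X$ and $Y_* = XI$, and all other bank coordinates are zero.

When the first move on the entry or loop level is made, she chooses a \emph{goal} for each selector $d_i$.
This is a point within $\lfloor \sqrt m \rfloor$ of its present value that is farther than $\Delta_\tau$ from $d_i(\tau)$ for every target $\tau$ with this profile.
It exists because $\sum_\tau (2\Delta_\tau + 1)^2 < m$.
She brings the selectors to their goals during the first $\lfloor \sqrt m \rfloor$ moves on these two levels, and never changes them again.

She \emph{polices} the loop if, when the token first reaches it, some target with this profile has the final test as its main test and has all its clocks at least as large as the present ones.
In that case the profile is critical, and the erasers have so far changed each working coordinate by $O(G)$.
If she does not police the loop, she accepts every move.

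When policing, she accepts the first $\lfloor \sqrt m \rfloor$ loop moves, which we call the \emph{opening}.
After the opening, she calls an audit as soon as there is a family $i$ none of whose tests is passed by the present position.
From then on she audits every loop move, and on the choice level she always chooses the nudge of $d_i$.

It remains to specify her nudges of the registers $c_v$ and $R$.
We do this in the proof of the next lemma.

\begin{lemma}
  \label{lem:Loop}
  There is a constant $C_3$ such that for each critical profile, some set $\Xi \subset \Z^{10}$ with $|\Xi| \leq m$ has the following property.
  Suppose that $X$ is farther than $3Q$ from $\Sigma^{10}$ and farther than $C_3\sqrt m$ from $\Xi$, and that Min polices the loop.
  Then she can ensure that the final test is not passed after any accepted loop move.
\end{lemma}

\begin{proof}
  We consider a finite initial part of the play on the loop level that contains no audit.
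  We show that it follows a short directed path of the graph, up to small deviations.
  Loop moves preserve $\sum_v u_v$, so this sum is always $X + O(G)$.

  A move after the opening is \emph{regular} if the position before it passes the guard of its edge.
  Before an irregular move, the guard of some other edge $e$ is passed, and the move increases $h_e$ from a value in $Z_0$.
  So there are at most $22|Z_0| \leq G$ irregular moves.
  Ignoring them, we group the regular moves into \emph{runs}, which are maximal sequences of moves on one edge.
  Different runs on an edge $e$ begin with different values $h_e \in Z_0$, so there are at most $G$ runs.

  When the first run begins, $u_* = X + O(\sqrt m)$ is not in $Z^{10}$.
  Its edge is therefore ${*} \to 0$, and we say that its \emph{base} is $*$.
  Suppose that a run on $e'$ follows a run on $e$.
  When it begins, the banks not on $e'$ have their coordinates in $Z_0$.
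  Those not on $e$ have their coordinates in $Z$, since only irregular moves have changed them since the guard of $e$ was passed.
  As $\sum_v u_v \notin \Sigma^{10}$, the two edges share a vertex $v$, which we call the base of the new run.
  At this moment,
  \begin{equation}
    \label{eq:Base}
    \begin{gathered}
      \text{all banks except that of $v$ have their coordinates in $Z$,} \\
      \text{and $u_v$ is farther than $2Q$ from $Z^{10}$.}
    \end{gathered}
  \end{equation}
  A run \emph{crosses} if the next run is based at the other endpoint of its edge.
  The first run crosses unless it is the last.
  By~\eqref{eq:Base}, every other crossing run has at least $Q$ moves.
  Min knows the base of a run at its first move, so she can use the following rules.
  \begin{itemize}
  \item
    At the start of a run on $v \to v'$, she finds the least $j \geq 0$ with $c_{v'} + j \notin Z$, and adds $1$ to $c_{v'}$ in the first $j$ moves of the run.
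  \item
    Suppose that the base has arrived at $0$ for the $t$'th time, where $t \leq k$.
    While it stays there, she adds $1$ to $R$ in each regular move on $0 \to 1$, unless $R \equiv \beta_t \pmod Q$.
  \end{itemize}
  She makes no other changes to $R$ or to the registers $c_v$.

  \emph{The base moves only forward.}
  Suppose that a run on $v \to v'$ has at least $G^2$ moves.
  Max can change $c_{v'}$ during this run and before the next only by irregular moves.
  So when the next run begins, $c_{v'}$ is within $G$ of a number outside $Z$, and is not in $Z_0$.
  The next edge must then contain $v'$, and the next base is $v'$.
  Since $Q > G^2$, no run crosses against the direction of its edge.

  Call a run \emph{minor} if the next run is based at the tail of its edge, and call a move minor if it is irregular or belongs to a minor run.
  There are at most $2G^3$ minor moves.
  A \emph{departure} is a run that is not minor and whose edge leaves its base.
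  Each departure crosses or is the last run, so the edges $e_0, e_1, \ldots, e_J$ of the departures form a directed path, with $e_0 = ({*} \to 0)$.
  Let $v_j$ be the head of $e_j$.
  \emph{Leg} $j$ lasts from the start of the departure on $e_j$ to the start of the next one, or to the end.
  We include all earlier loop moves in leg $0$, and put $J = 0$ and $v_0 = 0$ if there is no run.
  Apart from minor moves and the opening, every move in leg $j$ is on an edge that enters $v_j$.

  \emph{The path is short.}
  Suppose that there are $k+1$ departures from the vertex $3$.
  When the $t$'th of them begins, the bypass fails by~\eqref{eq:Base}, so the present value $(a_t,b_t)$ of $(a,b)$ lies in $\Pi$.
  For $t \leq k$, consider the start of the following departure from $5$.
  Its guard gives $a + b - R \in Z_0$.
  We have $R \equiv \beta_t$, because the last crossing of $0 \to 1$ had at least $Q$ moves.
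  Only minor moves have changed $a$ since it was $a_t$, and only minor moves change $b$ until it is $b_{t+1}$.
  Hence~\eqref{eq:Ratchet} holds, contrary to the choice of $\beta$.
  Since a round from $0$ to $0$ has seven edges, we conclude that $J + 1 \leq 7k + 4 \leq 11k$.

  \emph{The vector $X$ survives.}
  For each vertex $v$, put
  \[
    I_v = Y_v + \sum_{e = (v' \to v)} M_e Y_{v'}.
  \]
  Moves on edges entering $v$ preserve $I_v$.
  Thus $I_0 = XI + O(\sqrt m)$ throughout leg $0$.
  During leg $j \geq 1$, the $90$ coordinates of $I_{v_j}$ change by $O(G^3)$, which leaves at most $G^{360}$ possibilities for the change.
  The expression $I_{v_j} - M_{e_j} I_{v_{j-1}}$ does not involve $Y_{v_{j-1}}$.
  By~\eqref{eq:Base}, it has one of at most $|Z|^{15 \cdot 90} \leq G^{2700}$ values at the start of leg $j$.
  If the final test is passed at the end, then $I_{v_J}$ also has one of at most $G^{2700}$ values.

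  In that case, with $P = M_{e_J} \cdots M_{e_1}$, there is $\Theta = O(\sqrt m)$ such that $P(XI + \Theta)$ lies in a set of size at most $G^{3060(J+1)}$ that depends only on the path and the profile.
  The matrix $P$ is not zero.
  Look at an entry where $P$ has its largest absolute value, in each of the ten components $X_{(l)} P + P\Theta_{(l)}$.
  This determines the coordinate $X_{(l)}$ of $X$ up to an error $3|\Theta|$.
  There are at most $G^{11k}$ possible paths, so $X$ is within $C_3\sqrt m$ of a set $\Xi \subset \Z^{10}$ that depends only on the profile and has size at most
  \[
    G^{3061 \cdot 11k} \leq G^{34000k} \leq m^{136000/B} \leq m.
  \]
  This is excluded by the hypothesis on $X$.
\end{proof}

\begin{proof}[Proof of the second half of Proposition~\ref{prop:Matrices}]
  We first choose Min's direction $\theta_0$ for the box $X_0$.
  At every moment in the splitter, we require its value $X$ to satisfy the following.
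  If the profile is active, then $X$ is farther than $2\sqrt m$ from $X_0(\tau)$ for each of the at most $m$ targets $\tau$ with this profile.
  If the profile is critical, then $X$ also satisfies the hypotheses of Lemma~\ref{lem:Loop}.
  By Lemma~\ref{lem:Ray} and~\eqref{eq:Profiles}, a random $\theta_0$ fails to guarantee this with probability at most
  \[
    \sum_{\text{active}} C m \cdot m^{-2} + \sum_{\text{critical}} C G^{300} \cdot G^{-400} \leq 2C\delta < 1.
  \]
  Fix a direction that does guarantee it.

  Suppose that the token visits a target $\tau$.
  This cannot happen in the splitter, by the choice of $\theta_0$.
  We use the following consequence of the definition of $\Delta_\tau$.
  If a form pinned by the main test of $\tau$ is changed only by erasers after some moment, then at that moment it is within $\Delta_\tau$ of its value at $\tau$.

  Suppose first that the main test is the final test.
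  If no loop move was accepted, then the final test was passed at the end of the splitter, so $X \in Z^{10} \subset \Sigma^{10}$, which we have excluded.
  Otherwise Min policed the loop, since clocks never decrease.
  The final test was then passed after the last accepted move, contradicting Lemma~\ref{lem:Loop}.

  Suppose next that the main test belongs to family $i$, and that there was no audit.
  The test pins $X_0$, and $\Delta_\tau \leq \sqrt m$, so Max made more than $\sqrt m$ moves on the entry level.
  During these moves $d_i$ reached its goal, and afterwards only an eraser could change it.
  This contradicts the choice of the goal, because the test pins $d_i$.

  Suppose finally that the main test belongs to family $i$, and that there was an audit.
  After the first audit, only erasers change the checked forms, so the main test was passed at that audit.
  Thus Min called it on account of the other family, and she never allowed a nudge of $d_i$ afterwards.
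  But $d_i$ was at its goal at that audit, which gives the same contradiction.

  Hence $r_0 \notin W(T)$.
  By Lemma~\ref{lem:Budget} we have $|W(T)| \leq C|T|/\delta$, so the game is incompressible.
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.

\section{Further Results}

Theorem~\ref{thm:Main} gives stability under all perturbations in one case, and instability under independent errors in the other.
The problem therefore stays undecidable if only the independent perturbation is considered.
The direction of the reduction also rules out more than an algorithm.

\begin{corollary}
  For $d$ and $s$ as in Theorem~\ref{thm:Main}, the local rules of the stable monotonic eroders on $\{0, \ldots, s\}^{\Z^d}$ are not recursively enumerable.
  In particular, for every sound and recursively axiomatized theory in which stability can be expressed, there is a stable eroder whose stability the theory does not prove.
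\end{corollary}

\begin{proof}
  The mortal tuples are recursively enumerable, so by Proposition~\ref{prop:Mortality} the other tuples are not.
  Theorem~\ref{thm:Main} reduces the latter set to the set of stable eroders.
  A sound theory that proved all true statements of stability would enumerate this set.
\end{proof}

The stability condition of \cite{GaTo22} asks for a chain of states and for finitely many forcing sets whose convex hulls have empty intersections.
It is thus witnessed by a finite object that can be checked mechanically.
By the corollary, no condition of this kind characterizes the stable eroders in all dimensions.

We have not tried to reduce the dimension or the number of states.
It remains to find the least dimension in which stability is undecidable, and in particular to settle the case of the plane.
We also do not know whether stability is decidable for automata with three states.

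\end{document}
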